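\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\cod}{\operatorname{codeg}}
\newcommand{\cS}{\mathcal S}
\newcommand{\alg}[1]{\begin{center}\fbox{\parbox{0.95\linewidth}{#1}}\end{center}}

\title{Finding Witnesses of Non-Colorability\\ with a Sublinear Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-sided error tester for $k$-colorability may reject a graph only after finding evidence that it is not $k$-colorable. The cost of this search is well understood for dense graphs and for bounded-degree graphs. For general graphs with $n$ vertices and average degree $d$, accessed by degree, neighbor and pair queries, Ben-Eliezer, Kaufman, Krivelevich and Ron (SODA 2008) placed it between $\Omega(n/d)$ and $\tO(\min\{n,(n/d)^2\})$ for every $k\ge3$. In particular, it was not known whether $o(n)$ queries suffice for any $d\le\sqrt n$.

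Our first contribution is a one-sided error tester that makes $\tO(n/d^{1/(k-1)-\eta})$ queries, for any fixed $k\ge 3$ and $\eta>0$. Our second contribution is a lower bound of $\tOm(\min\{n/\sqrt d,(n/d)^2\})$. Together they determine the one-sided error query complexity of $3$-colorability, up to a factor $n^{o(1)}$, at every density. Our third contribution shows that the dependence on $k$ is inherent: for $d\le\sqrt n$ the complexity is $n/d^{\Theta(1/k)}$, up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and average degree $d\ge1$. We say that $G$ is \emph{$\eps$-far} from $k$-colorable if every map $V\to[k]$ leaves at least $\eps|E|$ edges monochromatic. We study the number of queries needed to find a non-$k$-colorable subgraph, which we call a \emph{witness}, in such a graph. This is the task faced by a \emph{one-sided error tester}, which must always accept $k$-colorable graphs and must reject $\eps$-far graphs with probability at least $2/3$.

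We work in the \emph{general graph model}~\cite{PR,KKR}. The algorithm knows $n$ and $d$, and may ask (1) for the degree of a vertex, (2) for the $i$th neighbor of a vertex, and (3) whether two given vertices are adjacent.

We begin with what is known. For $k=2$, Kaufman, Krivelevich and Ron~\cite{KKR} proved that the complexity is $\widetilde\Theta(\min\{\sqrt n,n/d\})$.\footnote{The parameters $k$, $\eps$ and $\eta$ are constants. The notation $\tO(\cdot)$ and $\tOm(\cdot)$ hides factors $(\log n)^{C}$, where $C$ may depend on them. We count queries only. Like earlier testers for $k\ge3$, ours checks the colorability of the subgraph it finds by exhaustive search.} For $k\ge3$, a constant number of queries suffices when $d=\Omega(n)$~\cite{GGR}, and $\Omega(n)$ queries are needed when $d$ is a constant~\cite{BOT}. Ben-Eliezer, Kaufman, Krivelevich and Ron~\cite{BKKR} studied the intermediate densities in four query models, and obtained nearly tight one-sided error bounds in three of them. The remaining one is the general graph model, for which their bounds are
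\[
\Omega(n/d)\qquad\text{and}\qquad \tO\big(\min\{n,(n/d)^2\}\big).
\]
At $d=\sqrt n$, for example, these are $\sqrt n$ and $n$. This leaves the following question.

\begin{center}
\emph{How does the cost of finding a witness depend on the density of the graph,\\ and can it be $o(n)$ when $d\le\sqrt n$?}
\end{center}

Our first theorem answers the second part affirmatively, once $d$ exceeds a power of $\log n$.

\begin{theorem}\label{thm:ub}
For every $k\ge3$ and $\eps,\eta>0$, there is a one-sided error tester for $k$-colorability in the general graph model with query complexity
\[
\tO\Big(\min\Big\{\frac{n}{d^{1/(k-1)-\eta}},\ \frac{n^2}{d^2}\Big\}\Big).
\]
The tester outputs a witness whenever it rejects.
\end{theorem}

The first term in the minimum is new. The next theorem shows that for $k=3$ both exponents are the right ones.

\begin{theorem}\label{thm:lb}
For every $k\ge3$ there are $\eps>0$ and $\Delta$ such that the following holds whenever $n=ND$ and $d=\Delta D$ for integers $D$ and $N$, with $N$ even. Every one-sided error tester for $k$-colorability in the general graph model makes $\tOm\big(\min\{n/\sqrt d,\ n^2/d^2\}\big)$ queries.
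\end{theorem}

\begin{corollary}
For small constant $\eps$ and $n,d$ as in Theorem~\ref{thm:lb}, the one-sided error query complexity of $3$-colorability is $\min\{n/\sqrt d,\ n^2/d^2\}\cdot n^{\pm o(1)}$.
\end{corollary}

\paragraph{More colors.} For $d\ge n^{2/3}$, the two theorems give $\widetilde\Theta(n^2/d^2)$ for every $k\ge3$. For sparser graphs, the saving in Theorem~\ref{thm:ub} shrinks as $k$ grows, and this cannot be avoided.

\begin{theorem}\label{thm:largek}
For every $k\ge3$ there are $\eps>0$ and $d_0$ such that, for $d_0\le d\le\sqrt n$ with $nd$ even, every one-sided error tester for $k$-colorability in the general graph model makes $\Omega(n/d^{2/(k-2)})$ queries.
\end{theorem}

Thus for $d\le\sqrt n$ the exponent of $d$ is $\Theta(1/k)$. We do not determine its exact value for $k\ge4$, and our lower bounds concern one-sided error only.

\subsection{Growing a witness from collisions}

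Let $r=k-1$, and suppose for now that $G$ is $d$-regular. After $q$ random neighbor queries, about $n(q/n)^r$ vertices have been returned $r$ times. For $q=n/d^{1/r}$ this number is $n/d$, which is roughly the size of a random set that dominates the graph. With this budget we can therefore maintain a population of about $n/d$ vertices, in which every new member is a known common neighbor of $r$ older ones. If these $r$ parents have distinct colors, then the color of the child is forced. We show that, in every proper coloring of the edges found, after a constant number of generations a constant fraction of all vertices have population members of all $k$ colors among their neighbors.

It remains to find $k$ such edges at one vertex, and to do so for every coloring of the population. This calls for about as many $k$-leaf stars as there are members, whereas collisions supply only $n/d^{1+1/r}$ stars. The solution depends on the codegrees. If they are small, then a population of size $n/d^{1+1/r}$ is already representative. If they are large, then two members with a common neighbor have many, so they collide somewhere. Such a collision proposes a $k$th leaf, which a pair query can verify. The two effects combine to give the same bound for all intermediate codegrees.

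Two difficulties remain. A graph may have different codegrees in different places, so we use ball growing to isolate a part that is far from $k$-colorable and has a single scale. Also, the generations depend strongly on one another. We use only one property of them, namely that they meet every large set that has a short description, and we show that this property passes from parents to children.

\subsection{The lower bounds}

For Theorem~\ref{thm:lb} we replace each vertex of a random bounded-degree graph $H$ on $N$ vertices by a cluster of $D$ twins. Small subgraphs of $H$ are $3$-colorable, so a tester has to close nearly $N$ independent cycles of $H$. To close a cycle it has to notice that two vertices lie in the same cluster. Its $q$ queries give it about $q+q^2/D$ chances to do so, and one expects each to succeed with probability about $1/N$.

The obstacle is that $q$ may be far larger than $N$. The tester may then traverse every edge of $H$ many times without knowing it, so $H$ cannot be exposed as it is explored. We expose only short paths around the cycles that the tester closes, and we control the long paths that remain hidden by the mixing of the non-backtracking walk.

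\subsection{Related work}

\paragraph{Colorability.} In the dense model, the sample size of~\cite{GGR} was improved in~\cite{AK,Soh,BS}. Tracking the colors seen by each vertex, as we do in Section~\ref{sec:final}, goes back to~\cite{GGR,AK}. Locally sparse graphs that are far from colorable were used for one-sided error lower bounds in~\cite{BOT}, and blow-ups were used in~\cite{BKKR}. The latter paper also proves a lower bound of the form $n/d^{O(1/k)}$ for testers without pair queries. Theorem~\ref{thm:largek} adapts its approach to the general graph model.

\paragraph{Tools.} Splitting high-degree vertices at random is an idea of~\cite{KKR}. We sample the split graph by a procedure of Eden, Levi, Ron and Rubinfeld~\cite{ELRR}, which they adapt from~\cite{ERS,EMR}. The saturation argument in Lemma~\ref{lem:stars} is modeled on proofs of the hypergraph container theorem~\cite{BMS,ST}. The updates in Section~\ref{sec:game} are a form of Stallings folding~\cite{Sta}.

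\subsection{Organization}
Section~\ref{sec:prelim} contains preliminaries. Theorems~\ref{thm:ub}, \ref{thm:lb} and~\ref{thm:largek} are proved in Sections~\ref{sec:ub}, \ref{sec:lb} and~\ref{sec:largek}, respectively.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $n$ is assumed to be large. Each edge counts as two \emph{ordered edges}. We write $\cod(u,u')$ for the number of common neighbors of $u$ and $u'$, allowing $u=u'$. A \emph{wedge} is a walk $(u,w,u')$. It \emph{starts} at $u$, and its codegree is $\cod(u,u')$. The \emph{found graph} consists of the edges revealed by the queries. We use two known results.

\begin{lemma}[\cite{Soh}]\label{lem:dense}
If every map $V\to[k]$ leaves at least $\zeta n^2$ edges monochromatic, then $\zeta^{-1}\mathrm{polylog}(1/\zeta)$ random vertices induce a non-$k$-colorable subgraph with probability at least $2/3$.
\end{lemma}

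\begin{lemma}[{\cite[Section 3.1]{ELRR}}]\label{lem:sampler}
Suppose we are given integers $\overline m\ge 2|E|$ and $g\le\sqrt{\overline m}$. With $\tO(n/g)$ queries one can build a data structure that, with probability at least $0.99$, supports the following operation at a cost of $O(1)$ queries. The operation returns each vertex $v$ with $\deg(v)>g$ with probability $(1\pm\frac14)\deg(v)/(2\overline m)$, and otherwise fails.
\end{lemma}

For the lower bounds we need the following standard observation.

\begin{lemma}\label{lem:witness}
Suppose that a one-sided error tester makes at most $n/8$ queries to a $d$-regular graph, where $d\le n/4$. If the found graph is $k$-colorable, then the tester accepts.
\end{lemma}
\begin{proof}
At most $n/4$ vertices occur in the queries and answers. Color the found graph on them properly, and split the other vertices into two nearly equal parts, colored $1$ and $2$. Raise the degree of each seen vertex to $d$ by joining it to vertices in a part of a different color. Then add edges between the two parts until there are $nd/2$ edges. With suitably ordered adjacency lists, this $k$-colorable graph gives the same answers.
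\end{proof}

\section{Testing $k$-colorability with one-sided error}\label{sec:ub}

Let $r=k-1$. Lemma~\ref{lem:dense} with $\zeta=\eps d/(2n)$ gives a tester with $\tO(n^2/d^2)$ queries. This is $\tO(n/d^{1/r})$ if $\lceil d\rceil^{1+1/r}>n$. If $d$ is at most polylogarithmic, we can afford to read the whole graph. So we assume that $\lceil d\rceil^{1+1/r}\le n$, and that $d$ exceeds a sufficiently large constant power of $\log n$.

\subsection{Reducing to maximum degree $d$}

\begin{lemma}\label{lem:split}
After $\tO(n/d)$ queries, one can simulate access to a random graph $G^*$ on $n^*\in[n,2n]$ vertices, at amortized cost $O(1)$ per query. The graph $G^*$ has maximum degree at most $\lceil d\rceil$ and a homomorphism to $G$. With probability at least $0.98$, the following hold.
\begin{enumerate}
\item If $G$ is $\eps$-far, then every $k$-coloring of $G^*$ has at least $(\eps/8)n^*\lceil d\rceil$ monochromatic ordered edges.
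\item For any $\mu\le1$, with $O(\mu n)$ expected queries one can draw a set that contains each vertex of $G^*$ independently, with probability in $[\mu/22,\mu]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the edges at each vertex $v$ uniformly at random, cut the list into blocks of size $\lceil d\rceil$ (the last may be shorter), and give each block to its own copy of $v$. An isolated vertex has one copy.

We generate the orders lazily. When a new position of $v$ is queried, we query random unused indices of the true list of $v$ until we find an edge that has not been placed. We put it in this position, and in a random free position at its other endpoint. An edge found by a pair query gets random free positions at both endpoints. Each placed edge causes at most two wasted queries.

Fix a coloring of the copies. Its expected number of monochromatic edges equals that of the coloring of $G$ in which each vertex independently takes the color of a copy chosen in proportion to block size. This is at least $\eps|E|$. A transposition in one list changes the number by at most $2$. By Azuma's inequality it is below $\eps|E|/2$ with probability $\exp(-\Omega(\eps^2nd))$. A union bound over at most $k^{2n}$ colorings gives Item 1.

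For Item 2, apply Lemma~\ref{lem:sampler} with $g=\lceil d\rceil$ and $\overline m=ng$. In one attempt, toss a fair coin. On heads, draw a uniform vertex and return its copy if its degree is at most $g$. On tails, invoke the data structure and return a uniform copy of its output. Each vertex of $G^*$ is returned with probability in $[1/(11n),1/n]$. Now make a Poisson number of attempts, with mean $\mu n$.
\end{proof}

The image of a witness in $G^*$ is a witness in $G$. Renaming the graph and its parameters, we assume for the rest of this section that $G$ has $n$ vertices and maximum degree at most $d$, that Item 2 is available, and that being far means having at least $\eps nd$ monochromatic ordered edges under every $k$-coloring.

\subsection{The procedure}

Set $t=\lceil2/\eta\rceil$, $\gamma=1/\lceil10t/\eps\rceil$, $\sigma=\gamma/10$ and $L=k/\sigma+1/\gamma$. Let $\Lambda_0=\log^4n$ and $\Lambda_i=\Lambda_{i-1}^{r+3}$. Let $D_j=d^{1-j/t}$ for $0\le j\le t$. For a \emph{scale} $j\in[t]$, define
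\[
D=D_j,\qquad h=(d/D_{j-1})^{1/r},\qquad \lambda=\frac1{dh},\qquad s=\lambda n .
\]
Then $1\le h\le d^{1/r}$, $s\ge1$ and $h^rD=d^{1-1/t}$.

The procedure creates \emph{particles}. A particle $e$ has a location $v(e)\in V$ and a nonempty set of at most $r^L$ \emph{roots} in $V$. A tuple of particles is \emph{unrelated} if their root sets are pairwise disjoint. A particle \emph{avoids} a set $R$ if it has no root in $R$. A \emph{$p$-probe} from $e$ queries each edge at $v(e)$ independently with probability $p$, and returns the set of neighbors obtained.

\alg{\textsf{\textbf{Find-Witness}}$(j)$
\begin{enumerate}
\item Draw a set as in Lemma~\ref{lem:split} with $\mu=\lambda\Lambda_0$. For each of its vertices $u$, put in $S_0$ a particle with location $u$ and root set $\{u\}$.
\item For $i=1,\dots,L$, with $p_i=(\Lambda_{i-1}^2h^{r-1}/d)^{1/r}$:
\begin{enumerate}
\item From each $e\in S_{i-1}$, make independent $p_i$-probes $\Gamma_1(e),\dots,\Gamma_r(e)$.
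\item For each unrelated tuple $(e_1,\dots,e_r)$ in $S_{i-1}$ and each $w\in\bigcap_{a}\Gamma_a(e_a)$, create a particle at $w$ whose root set is the union of those of its \emph{parents} $e_1,\dots,e_r$.
\item Let $S_i$ consist of $S_{i-1}$ and the new particles.
\end{enumerate}
\item Let $p=\min\{1,D^{-1/r}\log n\}$. From each $e\in S_L$, make independent $p$-probes $\Gamma_0(e),\dots,\Gamma_r(e)$.
\item For each unrelated tuple $(e_1,\dots,e_k)$ in $S_L$ with $\Gamma_0(e_1)\cap\Gamma_0(e_k)\neq\emptyset$, and each $w\in\bigcap_{a=1}^r\Gamma_a(e_a)$, query the pair $\{w,v(e_k)\}$.
\item If the found graph is not $k$-colorable, \textbf{return} it.
\end{enumerate}}

Since $h^{r-1}/d\le d^{-1/r}$ and $d$ is large, $\mu$ and all the $p_i$ are at most $1$.

\begin{lemma}\label{lem:cost}
The expected number of particles of $S_i$ at any vertex is at most $\lambda\Lambda_i$. The expected number of queries made by \textsf{Find-Witness}$(j)$ is $\tO(n/d^{1/r-\eta})$.
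\end{lemma}
\begin{proof}
Identify a potential particle with its round, location and parents, and toss the coins of all potential particles in advance. Whether a particle is created depends only on the coins of its roots and of its ancestors. Unrelated potential particles are therefore created independently. By induction, the expected number of particles created at $w$ in round $i$ is at most $(dp_i\lambda\Lambda_{i-1})^r=\lambda\Lambda_{i-1}^{r+2}$. This gives the first claim.

Round $i$ costs $\tO(s+sdp_i)=\tO(n/(dh)^{1/r})$ in expectation. Since $dp\lambda=p/h\le d^{-(1-1/t)/r}\log n$, Step 3 costs $\tO(nd^{-(1-1/t)/r})$. For Step 4, choose $w$, then $e_1,\dots,e_r$, then a vertex of $\Gamma_0(e_1)$, and then $e_k$. By the same independence, the expected number of choices is at most
\[
n\cdot(dp\lambda\Lambda_L)^r\cdot dp\cdot(dp\lambda\Lambda_L)=\tO\big(nd^{\,1-k(1-1/t)/r}\big)=\tO\big(nd^{-1/r+2/t}\big).\qedhere
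\]
\end{proof}

\subsection{Choosing the scale}

From now on $G$ is far from $k$-colorable. The following constants are used only in the analysis. Let $\alpha_*=\sigma(\gamma/8)^{1/\gamma}$ and $\delta_t=\gamma^2$, and for $j=t,\dots,1$ let
\[
\xi_j=\frac{\alpha_*\delta_j}{2k},\qquad \tau_j=\frac{\xi_j}{2^k},\qquad \delta_{j-1}=\frac{\tau_j^{\,k}}{2k^2}.
\]

\begin{lemma}\label{lem:scale}
There are $j\in[t]$ and sets $B_0\subseteq\dots\subseteq B_m=W$, with $m\le1/\gamma$, such that:
\begin{enumerate}
\item Every $k$-coloring of $G[W]$ has at least $\gamma nd$ monochromatic ordered edges.
\item Every vertex of $W$ starts at most $\delta_{j-1}d^2$ wedges of $G$ with codegree above $D_{j-1}$.
\item Every vertex of $B_0$ starts at least $\delta_jd^2$ wedges of $G$ with codegree at least $D_j$.
\item Every vertex of $B_x\setminus B_{x-1}$ has at least $\gamma d$ neighbors in $B_{x-1}$.
\end{enumerate}
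\end{lemma}
\begin{proof}
Let $V_1=V$, and do the following for $j=1,\dots,t$. Let $B_0$ be the set of all vertices of $V_j$ that have the property in Item 3. Obtain $B_{x+1}$ from $B_x$ by adding the vertices of $V_j$ with at least $\gamma d$ neighbors in $B_x$. For some $m\le1/\gamma$ we have $|B_{m+1}\setminus B_m|\le\gamma n$. Put $W_j=B_m$ and $V_{j+1}=V_j\setminus W_j$. At most $4\gamma nd$ ordered edges join $W_j$ and $V_{j+1}$. Each $W_j$ satisfies Items 2--4, where Item 2 is vacuous for $j=1$.

Every wedge has codegree at least $D_t=1$, so at most $\delta_tnd^2$ wedges start in $V_{t+1}$. By Cauchy--Schwarz, $V_{t+1}$ spans at most $\gamma nd$ ordered edges. If Item 1 failed for every $W_j$, then $G$ would have a coloring with at most $(5t+1)\gamma nd<\eps nd$ monochromatic ordered edges.
\end{proof}

Fix this scale $j$ and these sets, and write $\xi=\xi_j$ and $\tau=\tau_j$.

\subsection{Simple sets and typical executions}

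\begin{definition}[Simple sets]
Fix a universal Turing machine with free access to $G$, to $B_0,\dots,B_m$ and to the numerical parameters, but not to the coins of the procedure. A set of vertices, or of tuples of vertices, is \emph{$b$-simple} if it is printed by a program of at most $bs\log n$ bits.
\end{definition}

We use only three facts, all for $b\le\log n$. There are at most $2n^{bs}$ sets that are $b$-simple. A list of $O(s)$ vertices is $O(1)$-simple. A set computed by a fixed rule from constantly many sets, which are $b_1$-simple, $b_2$-simple and so on, is $(\sum b_i+O(1))$-simple.

A vertex is a \emph{center} for a tuple of particles if it is adjacent in $G$ to all of their locations.

\begin{definition}[Typical execution]
An execution of \textsf{Find-Witness}$(j)$ is \emph{typical} if the following hold for every $(\log n)$-simple $Z\subseteq V$, every $R\subseteq V$ with $|R|\le s\log n$, and every assignment of colors in $[k]$ to the particles.
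\begin{enumerate}
\item[(T1)] If $|Z|\ge n/\log n$, then some particle of $S_0$ is located in $Z$ and avoids $R$.
\item[(T2)] Let $i\in[L]$ and $c_1,\dots,c_r\in[k]$. Consider the unrelated $r$-tuples in $S_{i-1}$ that avoid $R$ and have colors $c_1,\dots,c_r$. If at least $n/(h^r\log n)$ vertices of $Z$ are centers for such tuples, then round $i$ creates a particle in $Z$ whose parents form such a tuple.
\item[(T3)] Consider the unrelated $k$-tuples in $S_L$ that have $k$ distinct colors and satisfy $\cod(v(e_1),v(e_k))\ge D$. If at least $n/(h^k\log n)$ vertices are centers for such tuples, then the found graph contains all $k$ edges between some such tuple and one of its centers.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
The execution is typical with probability $1-o(1)$.
\end{lemma}
\begin{proof}
In (T1), the expected number of particles in $Z$ is at least $s\log^3n/22$. By a Chernoff bound there are more than $s\log n$, except with probability $\exp(-\Omega(s\log^3n))$. This allows a union bound over $Z$.

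By Markov's inequality, with probability $1-o(1)$ we have $|S_i|\le s\Lambda_i\log n$ for all $i$. Fix $S_{i-1}$ of this size. There are $\exp(O(s\Lambda_{i-1}\log n))$ choices of $Z$, $R$, the $c_a$ and the coloring of $S_{i-1}$. For each choice, select one tuple for each center. Different centers involve different coins, so (T2) fails for this choice with probability at most
\[
(1-p_i^r)^{n/(h^r\log n)}\le\exp(-s\Lambda_{i-1}^2/\log n).
\]
This suffices because $\Lambda_{i-1}\ge\log^4n$.

For (T3), two particles whose locations have codegree at least $D$ have disjoint probes $\Gamma_0$ with probability at most $(1-p^2)^D\le\exp(-\log^2n)$, as $r\ge2$. So with probability $1-o(1)$ all such pairs collide. For a fixed coloring, select one tuple for each center $w$. We have $w\in\bigcap_{a=1}^r\Gamma_a(e_a)$ with probability $p^r\ge1/D$, independently for different centers. Hence this happens for no center with probability at most $\exp(-n/(h^kD\log n))=\exp(-sd^{1/t}/\log n)$. Since $d$ is large, this allows a union bound over the $k^{|S_L|}$ colorings.
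\end{proof}

\subsection{Counting stars}

An \emph{$\ell$-star} is a tuple $(w,u_1,\dots,u_\ell)$ in which every \emph{leaf} $u_a$ is adjacent to $w$. It is \emph{light} if every two of its leaves have codegree at most $D_{j-1}=d/h^r$. By Item 2 of Lemma~\ref{lem:scale}, for $\ell\le k$,
\begin{equation}\label{eq:light}
\text{at most $\tfrac12\tau^knd^\ell$ of the $\ell$-stars with at most one leaf outside $W$ are not light.}
\end{equation}

\begin{definition}[Dense sets of particles]
A set $T$ of particles is \emph{$(b,\beta)$-dense} in $A\subseteq V$ if, for every $b$-simple $Z\subseteq A$ with $|Z|\ge\beta n$ and every $R\subseteq V$ with $|R|\le bs$, some particle of $T$ is located in $Z$ and avoids $R$.
\end{definition}

The next lemma is deterministic.

\begin{lemma}\label{lem:stars}
There are constants $\beta,b_0>0$ such that the following holds for $\ell\in\{r,k\}$ and every constant $b$. Let $\cS$ be a $b$-simple set of at least $\frac12\tau^knd^\ell$ light $\ell$-stars whose $a$th leaves lie in $A_a$. Let $T_a$ be $(b+b_0,\beta)$-dense in $A_a$ for each $a\in[\ell]$, and let $|R|\le bs$. Then for at least $\beta n/h^\ell$ vertices $w$, there are unrelated particles $e_a\in T_a$ that avoid $R$ and satisfy $(w,v(e_1),\dots,v(e_\ell))\in\cS$.
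\end{lemma}
\begin{proof}
Number the coordinates of a star $0,\dots,\ell$. Let $M_i=nd^i/h^{\ell-i}$, so that $M_{i-1}=\lambda M_i$. For nonempty $J\subseteq\{0,\dots,i\}$, put
\[
\Delta_i(J)=\begin{cases}\lambda^{|J|-1}M_i/n&\text{if }0\notin J,\\ d^{\,i+1-|J|}&\text{if }0\in J.\end{cases}
\]
For nonempty $J\subseteq\{0,\dots,i-1\}$ we have
\begin{equation}\label{eq:delta}
\lambda\Delta_i(J)\le\Delta_{i-1}(J)\qquad\text{and}\qquad\Delta_i(J\cup\{i\})=\Delta_{i-1}(J).
\end{equation}
A \emph{$J$-pattern} is an assignment of vertices to the coordinates in $J$. For $i=\ell,\dots,0$ we build a multiset $\cS_i$ of $i$-stars and positive constants $\alpha_i,C_i$ such that:
\begin{enumerate}
\item[(a)] $|\cS_i|\ge\alpha_iM_i$, and every $J$-pattern occurs in at most $C_i\Delta_i(J)$ members of $\cS_i$;
\item[(b)] every member of $\cS_i$ extends to a member of $\cS$ by the locations of \emph{selected} particles from $T_{i+1},\dots,T_\ell$.
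\end{enumerate}
All the selected particles will be unrelated and will avoid $R$.

Take $\cS_\ell=\cS$, $\alpha_\ell=\tau^k/2$ and $C_\ell=1$. If $0\in J$ or $|J|=1$, then (a) follows from the degree bound. Otherwise, lightness bounds the number of occurrences by $(d/h^r)d^{\ell-|J|}$, which is at most $\Delta_\ell(J)$ because $|J|-1\le r$.

Given $\cS_i$, let $C'=2^{i+2}C_i^2/\alpha_i$. We build $\cS_{i-1}$ in $\lceil s\rceil$ steps, starting from the empty multiset. A $J$-pattern with $J\subseteq\{0,\dots,i-1\}$ is \emph{saturated} if it occurs at least $C'\Delta_{i-1}(J)$ times in the current $\cS_{i-1}$. A member of $\cS_i$ is \emph{live} if it contains no saturated pattern. Let $Z\subseteq A_i$ be the set of vertices that are the last leaf of at least $\alpha_iM_i/(4n)$ live members. In one step we select a particle $e\in T_i$ that is located in $Z$ and avoids both $R$ and the roots of all earlier selections. We then add to $\cS_{i-1}$ all live members with last leaf $v(e)$, with this leaf removed.

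We check that $e$ exists. Each step adds at most $C_iM_i/n$ members, so $|\cS_{i-1}|\le2C_i\lambda M_i$ throughout. By~\eqref{eq:delta}, the number of members that are not live is at most
\[
\sum_J\frac{|\cS_{i-1}|}{C'\Delta_{i-1}(J)}\cdot C_i\Delta_i(J)\le\frac{2^{i+1}C_i^2M_i}{C'}=\frac{\alpha_iM_i}2 .
\]
Hence $|Z|\ge\alpha_in/(4C_i)$. The set $Z$ is computable from $\cS$ and the $O(s)$ locations selected so far, so it is $(b+O(1))$-simple. There are $(b+O(1))s$ roots to avoid. So $e$ exists if $b_0$ is large enough and $\beta$ is small enough.

At the end $|\cS_{i-1}|\ge\alpha_iM_{i-1}/4$. A pattern gains occurrences only while it is unsaturated, and by~\eqref{eq:delta} it gains at most $C_i\Delta_{i-1}(J)$ in one step. So (a) holds with $\alpha_{i-1}=\alpha_i/4$ and $C_{i-1}=C'+C_i$, and (b) holds by construction.

Finally, $\cS_0$ is a multiset of at least $\alpha_0n/h^\ell$ vertices, each of multiplicity at most $C_0$.
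\end{proof}

\subsection{A typical execution finds a witness}\label{sec:final}

Fix a typical execution, and suppose towards a contradiction that $\chi:V\to[k]$ properly colors the found graph. Give each particle the color of its location, and let $T_{i,c}$ be the set of particles of $S_i$ with color $c$. The next lemma replaces these sparse color classes by subsets of $V$.

\begin{lemma}\label{lem:models}
There are sets $A_{0,c}\subseteq\dots\subseteq A_{L,c}\subseteq V$, for $c\in[k]$, with the following properties.
\begin{enumerate}
\item[(P1)] All but $\tau n$ vertices lie in $\bigcup_cA_{0,c}$.
\item[(P2)] Let $i<L$ and $\emptyset\ne U\subsetneq[k]$. Among the vertices that have at least $\tau d$ neighbors in $A_{i,c}\cap W$ for every $c\in U$, all but $\tau n$ lie in $\bigcup_{c\notin U}A_{i+1,c}$.
\item[(P3)] For every ordering $c_1,\dots,c_k$ of $[k]$, fewer than $\tau^knd^k$ $k$-stars satisfy $u_a\in A_{L,c_a}$ for all $a$, $u_1,\dots,u_r\in W$, and $\cod(u_1,u_k)\ge D$.
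\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{$b$-hole} of a set $T$ of particles is a pair $(Z,R)$ such that $Z$ is $b$-simple, $|R|\le bs$, and no particle of $T$ located in $Z$ avoids $R$. Let $f(b)$ be the sum, over all $0\le i\le L$ and $c\in[k]$, of the largest $|Z|$ in a $b$-hole of $T_{i,c}$. The function $f$ is nondecreasing and at most $k(L+1)n$. Let $C$ be a large constant. Then one of the first $O(1)$ values $b\in\{C,C^2,\dots\}$ satisfies $f(Cb)-f(b)<\beta n/(L+1)$. Let $(Z_{i,c},R_{i,c})$ be a largest $b$-hole of $T_{i,c}$, and put
\[
A_{i,c}=\bigcup_{i'\le i}(V\setminus Z_{i',c}).
\]
We claim that $T_{i,c}$ is $((C-2)b,\beta)$-dense in $A_{i,c}$. Otherwise it has a $(C-2)b$-hole $(Z,R)$ with $|Z\setminus Z_{i',c}|\ge\beta n/(L+1)$ for some $i'\le i$. Since $T_{i',c}\subseteq T_{i,c}$, the pair $(Z\cup Z_{i',c},R\cup R_{i',c})$ is a $Cb$-hole of $T_{i',c}$. This contradicts the choice of $b$.

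All sets of vertices and of stars below are computed from the sets $Z_{i,c}$, so they are $(k(L+1)+1)b$-simple. For large $C$ we may therefore apply Lemma~\ref{lem:stars} to them.

For (P1), apply (T1) to $\bigcap_cZ_{0,c}$ and $\bigcup_cR_{0,c}$.

For (P2), let $Z$ be the set of exceptions, and suppose that $|Z|\ge\tau n$. Then $Z\subseteq Z_{i+1,c}$ for all $c\notin U$. Let $R=\bigcup_{c\notin U}R_{i+1,c}$, and list $U$ as $c_1,\dots,c_r$, with repetitions if needed. At least $\tau^knd^r$ $r$-stars have $w\in Z$ and $u_a\in A_{i,c_a}\cap W$ for all $a$. By~\eqref{eq:light}, at least $\frac12\tau^knd^r$ of them are light. By Lemma~\ref{lem:stars} and (T2), some particle of $S_{i+1}$ is located in $Z$, avoids $R$, and has parents of all the colors in $U$. The edges to its parents have been found, so its color $c$ is not in $U$. This is impossible, as $(Z_{i+1,c},R_{i+1,c})$ is a hole of $T_{i+1,c}$.

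If (P3) fails, then~\eqref{eq:light}, Lemma~\ref{lem:stars} and (T3) give a vertex that has neighbors of all $k$ colors in the found graph. This is also impossible.
\end{proof}

Let $X_i=W\cap\bigcap_cA_{i,c}$. Applying (P2) to each $U$ of size $k-1$ shows that
\begin{equation}\label{eq:spread}
\begin{gathered}
\text{among the vertices of $W$ with at least $\tau d$ neighbors in $A_{i,c}\cap W$ for every $c\in[k]$,}\\
\text{all but $k\tau n$ lie in $X_{i+1}$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:full}
$|X_L\cap B_0|\ge\alpha_*n$.
\end{lemma}
\begin{proof}
For $w\in W$, let $U_i(w)$ be the set of colors $c$ such that $w$ has at least $\sigma d$ neighbors in $A_{i,c}\cap W$. These sets increase with $i$. So for some $i<k/\sigma$, at most $\sigma n$ vertices have $U_{i+1}(w)\ne U_i(w)$. Let $F=\{w\in W:U_i(w)=[k]\}$.

Call $w\in W$ \emph{ordinary} if $U_{i+1}(w)=U_i(w)$ and $w\in A_{i+1,c}$ for some $c\notin U_i(w)$. Give each ordinary vertex such a color, and color the rest of $W$ arbitrarily. An ordinary vertex then has fewer than $\sigma d$ ordinary neighbors of its own color. By (P1) and (P2), at most $|F|+\sigma n+2^k\tau n\le|F|+2\sigma n$ vertices of $W$ are not ordinary. Item 1 of Lemma~\ref{lem:scale} gives
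\[
10\sigma nd\le\sigma nd+2d(|F|+2\sigma n),
\]
so $|F|\ge2\sigma n$. By~\eqref{eq:spread}, $|X_{k/\sigma}\cap B_m|\ge\sigma n$.

Now suppose that $|X_i\cap B_x|\ge\alpha n$, where $x\ge1$ and $\alpha\gamma/8\ge\alpha_*$. We claim that $|X_{i+1}\cap B_{x-1}|\ge\alpha\gamma n/8$. This is clear if half of $X_i\cap B_x$ lies in $B_{x-1}$. Otherwise, Item 4 of Lemma~\ref{lem:scale} gives at least $\alpha\gamma nd/2$ edges from $X_i$ to $B_{x-1}$. Then at least $\alpha\gamma n/4$ vertices of $B_{x-1}$ have at least $\alpha\gamma d/4$ neighbors in $X_i$. Since $k\tau\le\alpha_*$, the claim follows from~\eqref{eq:spread}. Applying it $m\le1/\gamma$ times proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We first complete the contradiction. By Lemma~\ref{lem:full} and Item 3 of Lemma~\ref{lem:scale}, at least $\alpha_*\delta_jnd^2=2k\xi nd^2$ wedges $(u_1,w,u_k)$ start in $X_L$ and have codegree at least $D$. By (P1), there is a color $c$ such that at least $\xi nd^2$ of them have $u_k\in A_{L,c}$. In at least $\xi nd^2/2$ of these, $w$ has at least $\xi d/2$ neighbors in $X_L$. Choosing $u_2,\dots,u_r$ among these neighbors gives at least $(\xi/2)^rnd^k\ge\tau^knd^k$ stars. They violate (P3) for any ordering with $c_k=c$. So in a typical execution the found graph is not $k$-colorable.

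The tester applies Lemma~\ref{lem:split}, runs \textsf{Find-Witness}$(j)$ for every $j\in[t]$, and rejects only if a witness is returned. It stops and accepts if it exceeds $100$ times the bound on the expected number of queries given by Lemma~\ref{lem:cost}. It never rejects a $k$-colorable graph. By Lemmas~\ref{lem:split} and~\ref{lem:typical}, it rejects a far graph with probability at least $0.97-o(1)$.
\end{proof}

\section{A lower bound from blow-ups}\label{sec:lb}

The notation of Section~\ref{sec:ub} is no longer in force.

\subsection{The hard distribution}

Let $\Delta\ge2^{13}$ be a large constant depending on $k$. We may assume that $N\ge\log n$, since otherwise Theorem~\ref{thm:lb} is trivial. Give each vertex of $[N]$ a set of $\Delta$ half-edges, $M=\Delta N$ in all. Let $H$ be a uniformly random perfect matching of the half-edges, viewed as a multigraph. A \emph{walk} is always a non-backtracking random walk: after arriving through one half-edge, it leaves through a uniformly chosen other one. Let $K_H^j(x,y)$ be the probability that a walk leaving through $x$ ends its $j$th step by arriving through $y$. This matrix is symmetric and doubly stochastic. Put $\ell=\lceil\log^3N\rceil$.

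\begin{definition}[Good base graph]
The graph $H$ is \emph{good} if:
\begin{enumerate}
\item[(H1)] it is simple and $1/(2k)$-far from $k$-colorable;
\item[(H2)] every subgraph with at most $\gamma_0N$ edges is $3$-colorable, where $\gamma_0>0$ is a small constant;
\item[(H3)] $K_H^j(x,y)\le2/M$ for all $x,y$ and all $j\ge\ell$;
\item[(H4)] for each $1\le j\le7\ell$, a walk from a uniform half-edge is at its starting vertex after $j$ steps with probability at most $\ell^3/M$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
$H$ is good with probability $\Omega(1)$.
\end{lemma}
\begin{proof}
The graph is simple with constant probability. Given this, each remaining property holds with probability $1-o(1)$, as follows. The nontrivial eigenvalues are $O(\sqrt\Delta)$~\cite{Fri}, so the expander mixing lemma gives (H1). The expected number of sets of $s\le2\gamma_0N$ vertices that span at least $3s/2$ edges is at most $\sum_s(O(s/N))^{s/2}=o(1)$. So small subgraphs are $2$-degenerate, which gives (H2). The walk mixes in total variation in $O(\log N)$ steps from every start~\cite{LS}. By submultiplicativity, its distance from uniform after $\ell$ or more steps is at most $1/M$, which gives (H3). Exposing $H$ along a walk shows that it repeats a vertex within $7\ell$ steps with probability $O(\ell^2/N)$. Markov's inequality gives (H4).
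\end{proof}

The input $G$ has vertex set $[N]\times[D]$, and $(u,i)$ is adjacent to $(u',i')$ when $u$ is adjacent to $u'$ in a random good $H$. Its vertex names and the orders of its adjacency lists are uniformly random. It is $d$-regular, and choosing one random vertex in each cluster shows that it is $1/(2k)$-far from $k$-colorable. In the analysis we do not condition on $H$ being good, but intersect events with this one.

\subsection{A game with equality queries}\label{sec:game}

In the game, a player knows a $\Delta$-regular graph $X$, whose vertices we call \emph{nodes}. Hidden from the player are $H$ and a covering map $\theta:X\to H$, that is, a homomorphism that is bijective on the half-edges at each node. An \emph{equality query} asks whether $\theta(a)=\theta(b)$ for two distinct nodes. After a positive answer, more information is revealed and $X$ changes.

\begin{definition}[States]
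A \emph{state} consists of a partial matching $E\subseteq H$ of \emph{exposed} edges and a list of \emph{links}. A link $(x,y,j)$ stands for a hidden walk of length $j$ that leaves through $x$ and arrives through $y$. We call $x$ and $y$ its \emph{ends}. A half-edge is \emph{free} if it is not matched in $E$. The state is \emph{tidy} if all the ends are distinct and free, and all links have length at least $3\ell$.
\end{definition}

A tidy state defines $X$ as follows. Start with $[N]$ and $E$, and add a path of length $j$ from $x$ to $y$ for each link $(x,y,j)$. Attach infinite trees to make all degrees $\Delta$. Finally, add infinitely many components that are $\Delta$-regular trees. Given $H$, the \emph{standard law} of $\theta$ is the following. It is the identity on $[N]$ and its half-edges. It maps the links to independent walks conditioned on their ends. It maps the root of each tree component to a uniform vertex, and it extends along all the trees by independent uniform bijections of the remaining half-edges.

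The game starts with no exposed edges and no links, and with $\theta$ drawn from the standard law. A positive answer triggers the following procedure.

\alg{\textsf{\textbf{Update}}$(a,b)$
\begin{enumerate}
\item Take the paths from $a$ and from $b$ to the union of $[N]$ and the links, when they exist, together with the links on whose interiors they end. If $a$ and $b$ lie in the same tree component, take the path between them. Cut this subgraph at $a$, at $b$, at its branch points and at $[N]$, obtaining at most six \emph{segments}. A segment is \emph{short} if its length is below $\ell$.
\item Let $Y$ be the set of nodes outside $[N]$ that are cut points (including $a$ and $b$) or lie on short segments. Reveal $\theta$ on $Y$ and its half-edges, and add the images of the short segments to $E$. Replace the links that were taken by the long segments.
\item While the state is not tidy, apply the first rule that applies.
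\begin{enumerate}
\item \emph{Close.} If a link has length below $3\ell$, reveal its walk, add its edges to $E$, and delete it.
\item \emph{Advance.} If an end is not free, reveal the next half-edge by which the walk leaves, and shorten the link by one.
\item \emph{Split.} If two ends are the same half-edge, expose its edge and advance both.
\end{enumerate}
\item Let $X'$ be the graph of the new state, and let $\theta'$ agree with $\theta$ on its links and be freshly sampled on its trees. Reveal a covering map $\pi:X\to X'$ with $\theta=\theta'\circ\pi$, and continue with $X'$ and $\theta'$.
\end{enumerate}}

Step 3 terminates because the total length of the links decreases. All links have length at least $\ell$ at all times.

The map $\pi$ in Step 4 fixes $[N]$. It sends each node whose image has been revealed to that image, and it sends the surviving parts of the segments and links to the links of $X'$. The rest of $X$ consists of trees. We keep the tree components of $X$, and the values of $\theta$ on them, unless they contain $a$ or $b$. On all other trees, $\pi$ is the unique lift of $\theta$ through $\theta'$. On these trees $\theta$ is given by independent uniform bijections, so $\pi$ is too, and revealing $\pi$ says nothing about $(H,\theta')$. Note that $\pi(a)=\pi(b)$.

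A link is cut into at most three segments, so one of them is long. Hence the short segments form a forest on $Y$, with $|Y|\le7\ell$, in which each component is attached to $[N]$ by at most one edge. The attaching half-edges are distinct and free. For any such forest, the \emph{free experiment} completes $E$ to a uniformly random $H$ and maps the forest to $H$ by independent uniform bijections, using a uniform root for each unattached component.

\begin{lemma}\label{lem:collision}
Suppose that $E$ is contained in a good graph $H_0$ and that $|E|\le N$. Let $Y$ be a forest as above, and let $V_0\subseteq[N]$ be a set of $O(1)$ vertices that includes those at which $Y$ is attached. In the free experiment, the map is injective on $Y\cup V_0$ except with probability $O(\ell^6/N)$.
\end{lemma}
\begin{proof}
We explore $Y$ in \emph{bursts}. A burst starts at the root of an unattached component, or at a node entered through an edge outside $E$. It contains all descendants reached from there through edges of $E$. We stop after the first burst that violates injectivity.

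Until then, no newly exposed edge is crossed twice. So the half-edge through which a burst starts is uniform among at least $M/2$ possibilities. At the cost of a factor of $2$, we may take it to be uniform among all $M$. The burst is then part of a stationary walk on $H_0$, indexed by a tree. Hence a given node belongs to the burst and maps to a given vertex with probability at most $2/N$. By (H4), two given nodes belong to the burst and have the same image with probability at most $2\ell^3/M$. There are $O(\ell)$ bursts, and $O(\ell^2)$ pairs to consider for each.
\end{proof}

\subsection{Few queries expose few edges}

\begin{lemma}\label{lem:game}
Suppose the player makes at most $Q=\lfloor N^2/\ell^{45}\rfloor$ equality queries. The probability that $H$ is good and the final graph $X$ is not $3$-colorable is $o(1)$.
\end{lemma}
\begin{proof}
Let $T=\lfloor N/\ell^2\rfloor$ and $S=240\ell T$. We \emph{halt} the game at the $T$th completion of Step 2, or after the $S$th split. Each update creates at most six links. Its Step 2 and the eventual closing of these links expose at most $24\ell$ edges. So $|E|\le264\ell T=o(N)$ until the game halts. If $H$ is good and the game does not halt, then (H2) gives a $3$-coloring of $([N],E)$, which extends along the links and trees. It remains to bound the probability that $H$ is good and the game halts.

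\paragraph{Weights.} For $I\subseteq[Q]$, the \emph{$I$-game} answers every query whose index is outside $I$ negatively, without looking at $\theta$. It is aborted if a query with index in $I$ has a negative answer. The real game agrees with the $I$-game when $I$ is its set of positive queries, so we may take a union bound over $I$.

We claim that for every history $\mathsf h$ of the $I$-game, including the intermediate stages of an update, there is a number $c_{\mathsf h}$ such that for every matching $H'$,
\begin{equation}\label{eq:law}
\Pr[\mathsf h\text{ and }H=H']=c_{\mathsf h}\cdot\Pr[H=H']\cdot\mathbf 1[E\subseteq H']\cdot\prod_{\text{links }(x,y,j)}MK_{H'}^j(x,y).
\end{equation}
Moreover, given $\mathsf h$ and $H$, the links are independent conditioned walks, and the trees are mapped as in the standard law. We verify this for each operation below. Define the \emph{weight} of $\mathsf h$ as $c_{\mathsf h}\cdot\Pr[E\subseteq H]\cdot2^{\#\text{links}}$. By (H3), the weight bounds the probability that $\mathsf h$ occurs and $H$ is good. We discard histories in which $E$ is not contained in a good graph. We now compare the total weight of the outcomes of an operation with the weight before it.

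\emph{Step 2.} Call the image of a node and of its half-edges a \emph{frame}. Give the cut points outside $[N]$ independent uniform frames, and multiply this measure by a factor $MK^j_H$ for each segment. Averaging over the frame of a leaf removes its factor, and averaging over the frame of a subdividing node merges its two factors. So this measure equals the law of the frames times the factors in~\eqref{eq:law} of the links that were taken. The uniform frames and the factors of the short segments make up the free experiment, and the long segments contribute the factors of the new links. This gives~\eqref{eq:law}, and the Markov property gives the conditional law. Only outcomes with $\theta(a)=\theta(b)$ survive. By Lemma~\ref{lem:collision}, the weight is multiplied by at most $2^6\cdot O(\ell^6/N)$.

\emph{Close.} Revealing the walk replaces the factor of the link by a constant times the indicator that the edges of the walk lie in $H$. The weight is multiplied by $(M/2)\,\mathbb E[K_H^j(x,y)\mid E\subseteq H]$, where $\ell\le j<3\ell$. Walks that stay in $E$ contribute at most $2/M$ to the expectation, by (H3) for a good graph containing $E$. For the other walks, condition on the part before the first free half-edge, and apply Lemma~\ref{lem:collision} to the rest, with the vertex of $y$ in $V_0$. They contribute $O(\ell^6/N)$. So the weight is multiplied by $O(\ell^6)$.

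\emph{Advance and split.} The value $K^j_H(x,y)$ is the average of $K_H^{j-1}(x',y)$ over the $\Delta-1$ continuations $x'$. So these operations preserve~\eqref{eq:law} and the total weight. The weight is divided uniformly among the possible partners of a newly exposed half-edge, and uniformly and independently among the continuations. Step 4 and the player's own coins also preserve~\eqref{eq:law} and the total weight.

Charge each closing to the update that created the link. Then the histories with $i$ updates have total weight at most $(A/N)^i$, for some $A=O(\ell^{42})$.

\paragraph{Splits.} Let $\Psi\ge0$ be the number of ends, with multiplicity, minus the number of distinct free half-edges that are ends. Exposing an edge raises $\Psi$ by at most $2$, and so does creating a link. Deleting a link and advancing an end do not raise it. So all operations other than splits raise $\Psi$ by at most $60\ell T$ in total.

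Call a split \emph{successful} if the new edge leads to a vertex that had no ends and no exposed edges, and the two ends continue through different half-edges. A successful split lowers $\Psi$ by $1$, and any other split raises it by at most $2$. Hence among $S$ splits, at least $S/4$ are unsuccessful. The unsuccessful outcomes of a split carry a fraction of at most $1/(\Delta-1)+o(1)\le2^{-12}$ of the weight. So restricting to histories with $S$ splits multiplies our bound on the total weight by $2^S\cdot2^{-12S/4}=4^{-S}$.

\paragraph{The union bound.} Since $QA/N=O(N/\ell^3)=o(T)$, the probability that $H$ is good and the game halts is at most
\[
\binom QT\Big(\frac AN\Big)^T+4^{-S}\sum_{i\le T}\binom Qi\Big(\frac AN\Big)^i\le\Big(\frac{eQA}{NT}\Big)^T+4^{-S}e^{QA/N}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Consider a tester that makes $q\le\min\{N^2,N\sqrt D\}/\log^Cn$ queries, for a large constant $C$. We simulate it in the game. A \emph{sample} is a pair $(a,i)$, where $a$ is a node and $i\in[D]$, and it represents the vertex $(\theta(a),i)$. After an update, we move each sample by $\pi$. To draw a uniform vertex of $G$, take the root of an unused tree component and a uniform index. To draw a uniform neighbor of $(a,i)$, take a uniform neighbor of $a$ in $X$ and a uniform index. We compare each new sample, by equality queries, with all earlier samples that have the same index and a different node. So we always know which samples represent the same vertex.

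When the tester mentions a new vertex name, we draw uniform vertices until an unnamed one appears. When it asks for a new position in the list of a vertex, we draw neighbors until one appears that has no position in this list. If that neighbor has no name, it gets a random unused one. We answer a pair query on samples at $a$ and $b$ by comparing $b$ with the neighbors of $a$, until a match is found. Since names and orders are random, this simulation is exact when $H$ is simple.

The expected number of samples is $O(q\log n)$, and their indices are independent and uniform. So with probability at least $0.9$, the simulation makes $O(q+q^2\log^2n/D)\le Q$ equality queries.

Samples that represent the same vertex lie at the same node, and the endpoints of each found edge lie at adjacent nodes. The maps $\pi$ preserve both facts, so the found graph has a homomorphism to $X$. By Lemmas~\ref{lem:good} and~\ref{lem:game}, conditioned on $H$ being good, the found graph is $3$-colorable with probability at least $0.9-o(1)$. By Lemma~\ref{lem:witness} the tester then accepts, although $G$ is far. As $N^2=\Theta(n^2/d^2)$ and $N\sqrt D=\Theta(n/\sqrt d)$, the theorem follows.
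\end{proof}

\section{A lower bound for many colors}\label{sec:largek}

Let $G$ be a uniformly random $d$-regular graph with randomly ordered lists, where $d_0\le d\le\sqrt n$. With probability $1-o(1)$ its nontrivial eigenvalues are $O(\sqrt d)$~\cite{CGJ}, and then it is $1/(2k)$-far from $k$-colorable. We use a standard switching estimate.

\begin{lemma}\label{lem:switch}
Condition on at most $n/10$ known edges and non-edges. Let $uv$ be an unknown pair, and let $r_v$ be the number of unknown edges at $v$. Then $uv$ is an edge with probability at most $2r_v/n$.
\end{lemma}
\begin{proof}
In a consistent graph containing $uv$, choose an unknown ordered edge $(x,y)$ such that $vx$ and $uy$ are unknown non-edges, and replace $uv,xy$ by $vx,uy$. There are at least $nd-n/5-(2d+2+n/5)d\ge nd/2$ choices. Each consistent graph arises in at most $r_vd$ ways.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largek}]
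Let $s_0=c_0n/d^{k/(k-2)}$ for a small constant $c_0$. By Lemma~\ref{lem:switch}, the probability that some set of $s\le s_0$ vertices spans at least $ks/2$ edges is at most
\[
\sum_{s\le s_0}\binom ns\binom{\binom s2}{\lceil ks/2\rceil}\Big(\frac{2d}n\Big)^{\lceil ks/2\rceil}\le\sum_{s\le s_0}\Big(O\big((s/n)^{k/2-1}d^{k/2}\big)\Big)^s\le0.01 .
\]

Consider a tester that makes $q=cn/d^{2/(k-2)}$ queries, where $c$ is much smaller than $c_0$. Say that $u$ is \emph{hit} when a neighbor query returns $u$ and reveals a new edge. By Lemma~\ref{lem:switch}, each query hits $u$ with conditional probability at most $2/n$. Let $a=\lceil k/2\rceil-1$. Call a found edge \emph{extra} if it was revealed by a pair query, or by hitting a vertex that had already been hit $a$ times. Since $d\le n/d$, the expected number of extra edges is at most
\[
n\binom q{a+1}\Big(\frac2n\Big)^{a+1}+\frac{2qd}n\le n\Big(\frac{2q}n\Big)^{k/2}+\frac{2q}d\le\frac{4cn}{d^{k/(k-2)}} .
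\]
So with probability at least $0.99$ there are fewer than $s_0/2$ extra edges.

If the found graph is not $k$-colorable, then it has a subgraph of minimum degree at least $k$, say on $s$ vertices. This subgraph contains at least $ks/2-as\ge s/2$ extra edges. With probability at least $0.98$, this is impossible both for $s\le s_0$ and for $s>s_0$. Lemma~\ref{lem:witness} completes the proof.
\end{proof}

\end{document}
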